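\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}{\tilde n}
\newcommand{\tu}{\tilde u}
\newcommand{\tE}{\tilde E}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{A short proof of long-term regularity for the two dimensional Navier-Stokes-Poisson equations}
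\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C. Sun on the 2-d Navier-Stokes-Poisson system with viscosity $\ep$. If the density perturbation and the potential part of the velocity have size $\vt$, and the rotational part has size $\vt\ep$, then the lifespan exceeds $\ep^{-(1-\vt)}$. We show that the viscous solution stays close to $e^{\ep t\Delta}$ applied to a solution of the Euler-Poisson system, so that no dispersive analysis of the viscous system is needed. The decay of the inviscid solution is also proved here, by approximating it with free waves and applying one Lorentz boost.
\end{abstract}
\maketitle

\section{Introduction}

We consider a viscous fluid of electrons moving in the plane over a fixed uniform background of ions. Its density $\rho^\ep$, velocity $u^\ep$ and electric field $\na\varphi^\ep$ obey the Navier-Stokes-Poisson (NSP) system
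\begin{equation}\label{NSP}
\left\{
\begin{array}{l}
\p_t\rho^\ep+\div(\rho^\ep u^\ep)=0,\\
\p_t(\rho^\ep u^\ep)+\div(\rho^\ep u^\ep\otimes u^\ep)-\ep\cL u^\ep+\na P(\rho^\ep)-\rho^\ep\na\varphi^\ep=0,\\
\Delta\varphi^\ep=\rho^\ep-1,\\
(\rho^\ep,u^\ep)|_{t=0}=(\rho_0^\ep,u_0^\ep),
\end{array}
\right.
\end{equation}
on $\R_+\times\R^2$, with $\ep\in(0,1]$. We keep the normalization of \cite{Sun}, namely $P(\rho)=\rho^2/2$ and $\cL=\Delta+\na\div$.

For fixed viscosity, small perturbations of the equilibrium $(1,0)$ are global (see \cite{LMZ,Wang} for the 3-d case), but the admissible size shrinks with $\ep$. For $\ep=0$ one obtains the Euler-Poisson (EP) system, whose irrotational solutions disperse like Klein-Gordon waves. Small global solutions of (EP) were constructed by Guo \cite{Guo} in 3-d, and by Ionescu-Pausader \cite{IP} and Li-Wu \cite{LW} in 2-d. Rousset and Sun \cite{RS} connected the two regimes in 3-d: they proved global existence when only the rotational part of the velocity is small with $\ep$. The 2-d case was treated by Sun \cite{Sun}, and our purpose is to give a simpler proof of his main theorem.

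Let $\cP^\perp=\na\Delta^{-1}\div$ and $\cP=\mathrm{Id}-\cP^\perp$. Fix a smooth radial function $\chi_3$, equal to $0$ for $|\xi|\le5/2$ and to $1$ for $|\xi|\ge3$. Put $f^h=\chi_3(\sqrt{200\ep}\,D)f$ and $f^L=f-f^h$. The norm used in \cite{Sun} is
\[
\|f\|_{Y^4}=\|f^L\|_{W^{8,1}}+\|xf^L\|_{H^{8+1/1000}}+\|xf^h\|_{L^2}+\|f\|_{H^{19}}.
\]

\begin{thm}[{\cite[Theorem 1.1]{Sun}}]\label{main}
There are constants $\vt_0,C>0$ with the following property. Let $\ep\in(0,1]$, $\vt\in(0,\vt_0]$, and suppose that
\begin{equation}\label{data}
\|(\rho_0^\ep-1,\cP^\perp u_0^\ep,\na\varphi_0^\ep)\|_{Y^4}\le\vt/C,\qquad\|\cP u_0^\ep\|_{H^3}\le\vt\ep.
\end{equation}
Then \eqref{NSP} has a solution with $(\rho^\ep-1,u^\ep,\na\varphi^\ep)\in C([0,T),H^3)$ and $T>\ep^{-(1-\vt)}$.
\end{thm}

The proof in \cite{Sun} writes the solution as an irrotational flow plus a remainder of size about $\ep$, and controls the remainder by an $H^3$ energy estimate. We keep this scheme, which comes from \cite{RS}. Almost all of \cite{Sun} is spent on the irrotational flow, which there solves a viscous system. Its decay is obtained through three $\ep$-dependent frequency ranges, a normal form with complex phase, several weighted estimates, and the analysis of cubic resonances of \cite{LW}. We replace this work by the two results below.

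The first one concerns (EP) only. We write $n=\rho-1$, $E=\na\varphi$, $\La=\sqrt{1-\Delta}$ and $U=\La E+iu$.

\begin{thm}\label{thmEP}
There are $\beta_0,C_0>0$ with the following property. Let $u_0,E_0$ be curl-free, let $n_0=\div E_0$, and suppose that
\[
\|(n_0,u_0,E_0)\|_{H^{19}}+\|(n_0,u_0,E_0)\|_{W^{8,1}}+\|\jb x^{1/2}(n_0,u_0,E_0)\|_{L^2}\le\beta\le\beta_0.
\]
Then \eqref{NSP} with $\ep=0$ has a global irrotational solution with these data, and
\[
(1+t)\|U(t)\|_{W^{5,\infty}}+\|U(t)\|_{H^8}+(1+t)^{-C_0\beta}\|U(t)\|_{H^{19}}\le C_0\beta .
\]
\end{thm}

Statements of this kind, in other norms, are the main results of \cite{IP,LW}. We do not use them, since they contain a large part of the difficulty. The second result implies Theorem \ref{main}, and it also describes the solution.

\begin{thm}\label{thmcomp}
Assume \eqref{data}, with $\vt_0$ small and $C$ large. Let $(n,u,E)$ be the solution given by Theorem \ref{thmEP} for the data $(\rho_0^\ep-1,\cP^\perp u_0^\ep,\na\varphi_0^\ep)^L$. Then the $H^3$ solution of \eqref{NSP} exists for $0\le t\le2\ep^{-(1-\vt)}$, and on this interval
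\[
\big\|(\rho^\ep-1,u^\ep,\na\varphi^\ep)(t)-e^{\ep t\Delta}(n,u,E)(t)\big\|_{H^3}\le\ep(1+t)^{\vt/2}.
\]
\end{thm}

We now explain the two proofs. It is pointed out in \cite{RS,Sun} that a direct comparison of (NSP) with (EP) fails, because the error $\ep\Delta u$ does not decay in $L^2$. We compare with $e^{\ep t\Delta}U$ instead. This leaves a linear and a quadratic error, both of size about $\ep$ and both non-resonant. Two explicit correctors reduce them to about $\ep/t$, which the energy estimate can absorb. The linear corrector reflects the familiar fact that viscosity acts on acoustic waves like a scalar heat operator; compare \cite{HZ}.

For Theorem \ref{thmEP}, the normal form of Shatah \cite{Sh} leaves a cubic term whose $L^1$ norm is about $1/t$. As stressed in \cite{IP}, an arbitrarily small gain is then enough. We use this room to replace the solution, on each dyadic time interval, by free waves with Schwartz data. For such waves, losses of derivatives and weights are harmless. The gain then comes from the Leibniz rule for Klainerman's boost $t\na+x\p_t$ \cite{Kl}, with no distinction between the cubic phases.

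Normal forms and boosts were combined for 2-d Klein-Gordon equations by Ozawa, Tsutaya and Tsutsumi \cite{OTT}. The relation between the boost and the weight $x$ on the profile is also classical; see for instance \cite{HN}. The obstruction to using boosts for (EP), described in \cite{LW}, is that $[x\p_t,\cP^\perp]$ behaves like $|\na|^{-1}\p_t$. We observe that this commutator only needs to be applied to the momentum density $nu$ of a free wave. Its time derivative is a divergence, so the singularity cancels. This identity takes the place of the low frequency null structures exploited in \cite{IP,LW}. For a different approach to weakly localized data, based on Strichartz estimates and paradifferential energies, see Hou and Yin \cite{HY}.

\medskip
\textbf{Organization of the paper.} Section \ref{sec2} fixes the notations and lists the standard facts that we quote. Section \ref{sec3} contains the linear, bilinear and energy estimates. Free waves are studied in Section \ref{sec4}. Theorem \ref{thmEP} is proved in Section \ref{sec5} and Theorem \ref{thmcomp} in Section \ref{sec6}.

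\section{Notations and standard facts}\label{sec2}

We abbreviate $Q=\cP^\perp$. Constants implied by $\ls$ do not depend on $\ep$, on time, or on the size of the data. We fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\mathbb Z$ we set $P_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$. A \emph{Mikhlin symbol} is a function $m$ with $|\p^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. We use only the following outside facts.

$\bullet$ The dispersive estimate for the Klein-Gordon group (see \cite[(2.7)]{IP}):
\begin{equation}\label{KG}
\|e^{it\La}P_jf\|_{L^\infty}\ls(1+|t|)^{-1}(1+2^{2j})\|f\|_{L^1},\qquad j\in\mathbb Z.
\end{equation}

$\bullet$ Mikhlin symbols give bounded operators on $L^p$ for $1<p<\infty$. Moreover, $Q$ is bounded on $L^2(\R^2,|x|\,dx)$ \cite{Stein}.

$\bullet$ The Gagliardo-Nirenberg and Moser inequalities: for $q\in\{2,3\}$, $1<p<\infty$ and $|\alpha|\le k$,
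\begin{gather*}
\|f\|_{W^{k,2q}}\ls\|f\|_{L^\infty}^{1-1/q}\|f\|_{H^{qk}}^{1/q},\qquad
\|fg\|_{W^{k,p}}\ls\|f\|_{L^\infty}\|g\|_{W^{k,p}}+\|g\|_{L^\infty}\|f\|_{W^{k,p}},\\
\|[\p^\alpha,f]g\|_{L^2}\ls\|\na f\|_{L^\infty}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}.
\end{gather*}

$\bullet$ Local existence, for fixed $\ep\ge0$ and $k\ge3$. If $(\rho_0-1,u_0,\na\varphi_0)\in H^k$ and $\inf\rho_0>0$, then \eqref{NSP} has a unique local solution that is continuous in $H^k$, with $\ep\na u\in L^2_tH^k$. It continues as long as its $H^k$ norm stays bounded and $\rho$ stays bounded below. When $\ep=0$, curl-free velocities remain curl-free. This is the classical iteration of \cite{Majda,MN}, in which the electric field is a lower order term.

\section{Preliminaries}\label{sec3}

In the unknowns $(n,u,E)$, with $\rho=1+n$, $n=\div E$ and $E=QE$, system \eqref{NSP} reads
\begin{equation}\label{sys}
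\p_tE+Q(\rho u)=0,\qquad\p_tu+u\cdot\na u+\na n-E=\ep\rho^{-1}\cL u.
\end{equation}
For $F,G:\R^2\to\mathbb C^2$ we set $E_F=\La^{-1}\Re F$, $n_F=\div E_F$, $u_F=\Im F$, and
\[
N(F,G)=Q\mathcal N(F,G),\qquad\mathcal N(F,G)=-\tfrac12\La(n_Fu_G+n_Gu_F)-\tfrac i2\na(u_F\cdot u_G).
\]
All our multilinear maps are multilinear over $\R$. Since $\La^{-1}$ has an integrable kernel,
\[
\|(n_F,u_F)\|_{W^{k,\infty}}\ls\|F\|_{W^{k+1,\infty}}.
\]
If $F$ is curl-free, then $\|(n_F,u_F,E_F)\|_{H^k}\approx\|F\|_{H^k}$, and
\[
E_F-\na n_F=\La^2E_F,\qquad u_F\cdot\na u_F=\tfrac12\na|u_F|^2,\qquad\cL u_F=2\Delta u_F.
\]
Hence, for a curl-free $F(t)$, the residual
\[
\cR_\ep(F)=(\p_t-i\La)F-\ep\Delta(F-\bar F)-N(F,F)
\]
satisfies
\begin{equation}\label{res}
\begin{aligned}
\p_tE_F+Q((1+n_F)u_F)&=\La^{-1}\Re\cR_\ep(F),\\
\p_tu_F+u_F\cdot\na u_F+\na n_F-E_F-\ep\cL u_F&=\Im\cR_\ep(F).
\end{aligned}
\end{equation}
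In particular, the irrotational (EP) system is the equation
\begin{equation}\label{EP}
(\p_t-i\La)U=N(U,U).
\end{equation}

\subsection{Linear estimate}

\begin{lem}\label{disp}
For any Mikhlin symbol $m$, one has $\|e^{it\La}m(D)f\|_{W^{k,\infty}}\ls(1+|t|)^{-1}\|f\|_{W^{k+3,1}}$.
\end{lem}
\begin{proof}
We may take $k=0$. The operators $m(D)P_j$ are uniformly bounded on $L^1$. By \eqref{KG}, each $j>0$ therefore contributes at most $C2^{-j}(1+|t|)^{-1}\|f\|_{W^{3,1}}$, which is summable.

For $j\le0$, let $K_j$ be the kernel of $e^{it\La}m(D)P_j$. Then $|K_j(x)|\ls\min\{2^{2j},(1+|t|)^{-1}\}$. This suffices for $|t|\le1$. Fix $|t|\ge1$ and $x$. Only $O(1)$ indices satisfy $2^j|t|/10\le|x|\le10\cdot2^j|t|$, and they contribute $O(1/|t|)$. For the other indices, rescale $\xi=2^j\xi'$. The phase $x\cdot\xi+t\jb\xi$ then has $\xi'$-gradient $\gtrsim2^{2j}|t|$ and higher derivatives $O(2^{2j}|t|)$. Two integrations by parts give $|K_j(x)|\ls2^{-2j}t^{-2}$. Finally $\sum_j\min\{2^{2j},2^{-2j}t^{-2}\}\ls1/|t|$.
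\end{proof}

\subsection{Bilinear estimates}
By H\"older's inequality, for $1<p,q,r<\infty$ with $\frac1p=\frac1q+\frac1r$,
\begin{equation}\label{Nest}
\|N(F,G)\|_{W^{k,p}}\ls\|F\|_{W^{k+1,q}}\|G\|_{W^{k+1,r}}.
\end{equation}
Write $F^+=F$ and $F^-=\bar F$. We say that an operator
\[
B(F,G)=(2\pi)^{-4}\sum_{\mu,\nu=\pm}\iint e^{ix\cdot(\xi+\zeta)}\,b_{\mu\nu}(\xi,\zeta)\big[\widehat{F^\mu}(\xi),\widehat{G^\nu}(\zeta)\big]\,d\xi\,d\zeta
\]
is \emph{admissible} if its tensor valued symbols are smooth and satisfy $|\p^\alpha b_{\mu\nu}|\le C_\alpha\jb\xi\jb\zeta$ for all $\alpha$.

In that case $\jb\xi^{-3}\jb\zeta^{-3}b_{\mu\nu}\in H^3(\R^4)$, so this function has an integrable inverse Fourier transform. Thus $B(F,G)$ is an integrable superposition of products of translates of $\La^3F^\mu$ and $\La^3G^\nu$. It follows that
\begin{equation}\label{Best}
\|B(F,G)\|_{W^{k,p}}\ls\|F\|_{W^{k+3,q}}\|G\|_{W^{k+3,r}},\qquad1<q,r<\infty,\quad\tfrac1p=\tfrac1q+\tfrac1r\le1.
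\end{equation}
An integration by parts in $\xi$ gives
\begin{equation}\label{xB}
x_jB(F,G)=B(x_jF,G)+B_j(F,G),
\end{equation}
where $B_j$ has symbols $i\p_{\xi_j}b_{\mu\nu}$ and is again admissible. The next lemma is Shatah's normal form \cite{Sh}.

\begin{lem}\label{normal}
There is a symmetric admissible operator $B$ such that, for any $F=F(t)$,
\begin{equation}\label{nf}
(\p_t-i\La)QB(F,F)=-N(F,F)+2QB(F,(\p_t-i\La)F).
\end{equation}
\end{lem}
\begin{proof}
Put $a=\jb\xi$, $a'=\jb\zeta$ and $\phi_{\mu\nu}=\jb{\xi+\zeta}-\mu a-\nu a'$. The operator $\mathcal N$ has smooth symbols $m_{\mu\nu}$, all of whose derivatives are $O(a+a')$. Identity \eqref{nf} holds with $b_{\mu\nu}=m_{\mu\nu}/(i\phi_{\mu\nu})$. Multiplying by conjugate expressions, one finds
\[
\frac1{\phi_{\mu\nu}}=\frac{(\jb{\xi+\zeta}+\mu a+\nu a')(1-2\xi\cdot\zeta-2\mu\nu aa')}{d},\qquad
d=3+4(|\xi|^2+\xi\cdot\zeta+|\zeta|^2)+4(\xi\wedge\zeta)^2.
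\]
The numerator and its derivatives are $O((a+a')aa')$. Also $d\gtrsim(a+a')^2$ and $|\p^\alpha d|\ls d$, so that $|\p^\alpha(1/d)|\ls(a+a')^{-2}$. Hence $|\p^\alpha b_{\mu\nu}|\ls aa'$.
\end{proof}

From now on $B$ denotes this operator, and we set
\[
\cC(F_1,F_2,F_3)=B(F_1,N(F_2,F_3)).
\]
By \eqref{Nest} and \eqref{Best}, for each $j\in\{1,2,3\}$,
\begin{equation}\label{Cest}
\|\cC(F_1,F_2,F_3)\|_{W^{8,1}}\ls\|F_j\|_{H^{12}}\prod_{l\ne j}\|F_l\|_{W^{12,4}}.
\end{equation}

\subsection{Energy estimate}
The following standard estimate is essentially the one used in \cite{RS,Sun}. We apply it twice: with $(\ep,k,F)=(0,19,0)$, and with $\ep>0$ and $k=3$.

\begin{lem}\label{energy}
There is $c_0>0$ with the following property. Let $k\ge3$, and let $(n,u,E)$ be an $H^k$ solution of \eqref{sys} with $\|n\|_{L^\infty}\le1/2$. If $\ep>0$, assume that $k=3$ and $\|n\|_{H^3}\le c_0$. Let $F\in C^1_tH^{k+3}$ be curl-free, and set
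\[
(\tn,\tu,\tE)=(n-n_F,u-u_F,E-E_F),\qquad y^2=\sum_{|\alpha|\le k}\int|\p^\alpha\tn|^2+\rho|\p^\alpha\tu|^2+|\p^\alpha\tE|^2\,dx.
\]
Then $\frac{d}{dt}y^2\ls y\,\cS$, where
\[
\cS=\big(\|F\|_{W^{k+2,\infty}}+\|(\tn,\tu)\|_{W^{1,\infty}}\big)y+\|\cR_\ep(F)\|_{H^k}+\ep\|n\Delta u_F\|_{H^k}.
\]
\end{lem}
\begin{proof}
Write $\cR=\cR_\ep(F)$ and subtract \eqref{res} from \eqref{sys}. This gives
\begin{align*}
\p_t\tE+Q\tu&=-Q(n\tu+\tn u_F)-\La^{-1}\Re\cR,\\
(\p_t+u\cdot\na)\tn+\rho\div\tu&=-\tn\div u_F-\tu\cdot\na n_F-\La^{-1}\div\Re\cR,\\
(\p_t+u\cdot\na)\tu+\na\tn-\tE-\ep\rho^{-1}\cL\tu&=-\tu\cdot\na u_F-2\ep\rho^{-1}n\Delta u_F-\Im\cR.
\end{align*}
Apply $\p^\alpha$, which we denote by a subscript. The right-hand sides are $O(\cS)$ in $L^2$. So are the commutators $[\p^\alpha,u]\cdot\na(\tn,\tu)$ and $[\p^\alpha,\rho]\div\tu$. To see this, split $u=u_F+\tu$ and $n=n_F+\tn$, then use the Leibniz rule for the first pieces and Moser's inequalities for the second ones.

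Test the three equations with $\tE_\alpha$, $\tn_\alpha$ and $\rho\tu_\alpha$ respectively; at top order this is justified by Friedrichs mollifiers. Since $\p_t\rho+\div(\rho u)=0$ and $Q\tE=\tE$, we get
\[
\frac12\frac{d}{dt}y^2=\sum_{|\alpha|\le k}\int\Big(\tfrac12\tn_\alpha^2\div u+\tn_\alpha\tu_\alpha\cdot\na n+n\,\tu_\alpha\cdot\tE_\alpha+\ep\rho\,\tu_\alpha\cdot\p^\alpha(\rho^{-1}\cL\tu)\Big)dx+O(y\cS).
\]
The first three terms are $O(y\cS)$. For the last one, $k=3$. The commutator $[\p^\alpha,\rho^{-1}]$ vanishes for $\alpha=0$, and otherwise $\|[\p^\alpha,\rho^{-1}]\cL\tu\|_{L^2}\ls\|n\|_{H^3}\|\na\tu\|_{H^3}$. So the viscous terms add up to at most $-\ep(1-O(c_0))\sum_\alpha\|\na\tu_\alpha\|_{L^2}^2\le0$.
\end{proof}

\section{Cubic interactions of free waves}\label{sec4}

A \emph{free wave} is a function $V(s)=e^{is\La}g$ with $g$ in the Schwartz class. Let $Z_j=s\p_j+x_j\p_s$. On the Fourier side one checks that
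\begin{equation}\label{comm}
x_je^{is\La}=e^{is\La}(x_j+is\La^{-1}\p_j),\qquad Z_je^{is\La}g=e^{is\La}(ix_j\La g).
\end{equation}
Thus $\p_s$, $\na$, $\La^{-1}$ and $Z_j$ map free waves to free waves. By Lemma \ref{disp}, interpolation with $L^2$, and \eqref{comm}, we have for $s\ge1$
\begin{equation}\label{free}
\|V(s)\|_{W^{k,\infty}}\ls s^{-1},\qquad\|x^\alpha V(s)\|_{W^{k,4}}\ls s^{|\alpha|-1/2}.
\end{equation}
The constants here depend on finitely many Schwartz seminorms of $g$. We use \eqref{free} only finitely many times, and always with $k\le14$ and $|\alpha|\le2$. We can therefore fix an absolute integer $M$ such that
\[
\|g\|_*=\|\jb x^Mg\|_{H^M}
\]
controls all the seminorms that occur.

\begin{prop}\label{key}
Let $V_l=e^{is\La}g_l$, $l=1,2,3$, be curl-free free waves. For $1\le S\le S'\le2S$,
\[
\Big\|\int_S^{S'}e^{-is\La}\cC(V_1,V_2,V_3)\,ds\Big\|_{W^{8,1}}\ls S^{-1/2}\|g_1\|_*\|g_2\|_*\|g_3\|_*.
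\]
\end{prop}
\begin{proof}
By homogeneity and polarization, we may assume that $\|g_l\|_*\le1$ and $V_2=V_3$. Throughout the proof, $s\in[S,2S]$. Let $(n,u,E)=(n_{V_2},u_{V_2},E_{V_2})$ and
\[
N_0=N(V_2,V_2)=-\La Q(nu)-\tfrac i2\na|u|^2.
\]

\emph{Step 1: the quadratic term.} We claim that
\begin{equation}\label{N0}
\|N_0\|_{W^{11,4}}+\|\p_sN_0\|_{W^{11,4}}+\|Z_jN_0\|_{W^{11,4}}\ls S^{-3/2}.
\end{equation}
Call \emph{quadratic} any linear combination of products of two real or imaginary parts of free waves. By \eqref{free}, a quadratic expression is $O(S^{-3/2})$ in $W^{12,4}$. By the Leibniz rule, $\p_s$, $\na$ and $Z_j$ preserve this class. This handles every term in \eqref{N0} except the commutator in
\[
Z_j\La Q(nu)=\La QZ_j(nu)+[x_j,\La Q]\,\p_s(nu).
\]
The linear equations are $\p_sn=-\div u$ and $\p_su=E-\na n$. Since $u$ and $E$ are curl-free, they give the conservation of momentum:
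\[
\p_s(nu)=-u\div u+E\div E-n\na n=\div\Big(E\otimes E-u\otimes u+\tfrac12(|u|^2-|E|^2-n^2)\mathrm{Id}\Big).
\]
The tensor on the right is quadratic. The operator $[x_j,\La Q]\div$ has symbols $-\p_{\xi_j}(\jb\xi Q(\xi))\xi_l$, and each of these is $\jb\xi$ times a Mikhlin symbol. It therefore maps $W^{12,4}$ to $W^{11,4}$, and \eqref{N0} follows.

\emph{Step 2: the cubic term.} Let $F=B(V_1,N_0)$. By \eqref{xB} and the symmetry of $B$,
\[
Z_jF=B(Z_jV_1,N_0)+B(V_1,Z_jN_0)+B_j(\p_sV_1,N_0)+B_j(\p_sN_0,V_1).
\]
In $x^\alpha F$, we use \eqref{xB} to put the weights on $V_1$. Then \eqref{Best} with $q=r=4$, together with \eqref{free} and \eqref{N0}, yields
\begin{equation}\label{Fest}
\|Z_jF\|_{H^8}\ls S^{-2},\qquad\|x^\alpha F\|_{H^8}\ls S^{|\alpha|-2}\quad(|\alpha|\le2).
\end{equation}

\emph{Step 3: the time integral.} Let $G=\int_S^{S'}e^{-is\La}F\,ds$. By \eqref{comm} and \eqref{Fest},
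\[
\|G\|_{H^8}\ls S^{-1},\qquad\|\jb x^2G\|_{H^8}\ls S.
\]
The first identity in \eqref{comm} also gives
\[
\La x_je^{-is\La}F=i\p_s(e^{-is\La}x_jF)-ie^{-is\La}Z_jF.
\]
Integrating this in $s$ and using \eqref{Fest}, we obtain $\|\jb xG\|_{H^8}\ls S^{-1}$. Since $\jb x^{-5/4}\in L^2(\R^2)$, H\"older's inequality gives
\[
\|G\|_{W^{8,1}}\ls\|\jb xG\|_{H^8}^{3/4}\|\jb x^2G\|_{H^8}^{1/4}\ls S^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmEP}}\label{sec5}

Let $U\in C([0,T],H^{19})$ be the curl-free solution of \eqref{EP} with data
\begin{equation}\label{U0}
U_0=\La E_0+iu_0=\La^{-1}(E_0-\na n_0)+iu_0.
\end{equation}
We assume, for some small $\eta\ge\beta$, that
\begin{equation}\label{boot}
\|U(t)\|_{W^{5,\infty}}\le\eta(1+t)^{-1},\qquad0\le t\le T,
\end{equation}
and we shall improve this bound.

\subsection{Estimate of Sobolev norms}
Lemma \ref{energy} with $F=0$ and Gr\"onwall's inequality give
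\begin{equation}\label{H19}
\|U(t)\|_{H^{19}}\ls\eta(1+t)^\delta,\qquad\delta=C_1\eta,
\end{equation}
where $C_1$ is an absolute constant. We take $\eta$ so small that $\delta\le1/10$. Apply the Gagliardo-Nirenberg inequality to $\p^\alpha U$ for $|\alpha|\le5$, and then Moser's inequality to $N(U,U)$. This gives
\begin{equation}\label{L4}
\|U\|_{W^{12,4}}\ls\eta(1+t)^{\frac{\delta-1}2},\quad
\|U\|_{W^{9,6}}\ls\eta(1+t)^{\frac{\delta-2}3},\quad
\|N(U,U)\|_{W^{11,4}}\ls\eta^2(1+t)^{\frac{\delta-3}2}.
\end{equation}
By \eqref{nf}, $(\p_t-i\La)(U+QB(U,U))=2Q\cC(U,U,U)$. In integral form,
\begin{equation}\label{duh}
U(t)=e^{it\La}\big(U_0+QB(U_0,U_0)\big)-QB(U,U)(t)+2\int_0^te^{i(t-s)\La}Q\cC(U,U,U)\,ds.
\end{equation}
By \eqref{Best} and \eqref{L4},
\[
\|B(U,U)\|_{H^8}\ls\eta^2(1+t)^{\delta-1},\qquad\|\cC(U,U,U)\|_{H^8}\ls\eta^3(1+t)^{\delta-2}.
\]
Hence the profile $f(t)=e^{-it\La}U(t)$ satisfies
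\begin{equation}\label{H8}
\|f(s)-f(\tau)\|_{H^8}\ls\eta^2(1+\tau)^{-1/2}\quad(\tau\le s\le T),\qquad\|U(t)\|_{H^8}\ls\eta.
\end{equation}

\subsection{Approximation by free waves}
By \eqref{H8}, the profile can be frozen at an early time. At that time a crude localization is sufficient.

\begin{lem}\label{approx}
There is an absolute constant $\ell\ge1$ with the following property. For each $R\ge1$ with $R^6\le T$, there is a curl-free Schwartz function $g_R$ such that
\[
\|g_R\|_*\ls\eta R^\ell,\qquad\|U(s)-e^{is\La}g_R\|_{H^{12}}\ls\eta R^{-1}s^\delta\quad\text{for }R^6\le s\le T.
\]
\end{lem}
\begin{proof}
Let $\tau=R^6$ and $w=(1+|x|/\tau)^{1/2}$, and let $X$ be the space with norm $\|wF\|_{L^2}$. The operator $Q$ is bounded on $X$ uniformly in $\tau$, because it is bounded on $L^2(dx)$ and on $L^2(|x|dx)$.

The same is true of any multiplier $m(D)$ with $|m|\ls1$ and $|\na m|\ls\tau$. Indeed, $m(D)$ is bounded for the norms $\|F\|_{L^2}$ and $\|w^2F\|_{L^2}$, and one interpolates. This applies to $\La^{-1}$, to $\La^{-1}\na$, and to $e^{it\La}$ for $|t|\le\tau$.

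Since $\La=\La^{-1}(1-\Delta)$, we have $N(U,U)=A(t)U$, where $(n,u)=(n_U,u_U)$ and
\[
A(t)F=-Q\La^{-1}\Big(nu_F-\sum_j\p_j(u_F\p_jn+n_F\p_ju)\Big)-iu_F\cdot\na u.
\]
By \eqref{boot}, $A(t)$ has norm $O(\eta/(1+t))$ both on $L^2$ and on $X$. So the linear equation
\[
F(t)=e^{it\La}U_0+\int_0^te^{i(t-s)\La}A(s)F(s)\,ds
\]
has a unique solution on $[0,\tau]$ in each of these spaces, and that solution is $U$. Gr\"onwall's inequality and \eqref{U0} give $\|U(\tau)\|_X\ls\eta\tau^{O(\eta)}\ls\eta\tau^{1/2}$. Therefore
\begin{equation}\label{loc}
\|\jb x^{1/2}f(\tau)\|_{L^2}\le\tau^{1/2}\|f(\tau)\|_X\ls\eta\tau.
\end{equation}

Now set $\psi(\xi)=\chi(\xi/\tau)(1-\chi(\tau^3\xi))$ and
\[
g_R=Q\psi(D)\big(\chi(x/\tau^3)f(\tau)\big).
\]
Then $\widehat{g_R}$ is smooth and supported in $|\xi|\le2\tau$, and each of its derivatives is bounded by $\eta$ times a power of $\tau$. This proves the first estimate.

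Each of the three cut-offs costs $O(\eta\tau^{-1/2})$ in $L^2$. For $|x|\ge\tau^3$ this follows from \eqref{loc}, and for $|\xi|\ge\tau$ from \eqref{H8}. For $|\xi|\le2\tau^{-3}$ it follows from H\"older's inequality and $\|\hat f(\tau)\|_{L^4}\ls\|\hat f(\tau)\|_{H^{1/2}}\ls\eta\tau$. Since $Qf=f$, we deduce from \eqref{H8} that
\[
\|f(s)-g_R\|_{L^2}\ls\eta\tau^{-1/2}\qquad\text{for }s\ge\tau.
\]
On the other hand, $\|f(s)-g_R\|_{H^{19}}\ls\eta s^\delta$ by \eqref{H19}. Interpolation bounds the $H^{12}$ norm by a constant times $\eta\tau^{-7/38}s^\delta$, and $\tau^{-7/38}\le R^{-1}$.
\end{proof}

\subsection{Decay estimate}
We estimate the three terms of \eqref{duh} in $W^{5,\infty}$. By \eqref{Best}, $\|B(U_0,U_0)\|_{W^{8,1}}\ls\beta^2$. So the first term is $O(\beta/(1+t))$, by Lemma \ref{disp} and \eqref{U0}. By Sobolev embedding and \eqref{L4}, the second term is bounded by a constant times
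\[
\|B(U,U)\|_{W^{6,3}}\ls\|U\|_{W^{9,6}}^2\ls\eta^2(1+t)^{-1}.
\]
In the integral, the times $s\le1$ contribute $O(\eta^3/(1+t))$, by Lemma \ref{disp} and \eqref{Cest}.

We cut the remaining times into intervals $[S,\min(2S,t)]$, with $S=1,2,4,\dots$ Let $\sigma=\frac1{12}(\ell+1)^{-3}$, and take $\eta$ so small that $\delta\le\sigma/4$. On the interval starting at $S$, put
\[
R_1=S^\sigma,\qquad R_2=R_1^{\ell+1},\qquad R_3=R_2^{\ell+1},\qquad V_l=e^{is\La}g_{R_l}.
\]
Then $R_3^6\le S$, so Lemma \ref{approx} applies. Moreover $(R_1R_2R_3)^\ell\le S^{1/4}$. We write
\[
\cC(U,U,U)=\cC(V_1,V_2,V_3)+\big[\cC(U-V_1,U,U)+\cC(V_1,U-V_2,U)+\cC(V_1,V_2,U-V_3)\big].
\]
By \eqref{free}, $\|V_l\|_{W^{12,4}}\ls\eta R_l^\ell S^{-1/2}$. Apply \eqref{Cest} with the difference $U-V_l$ in $H^{12}$. The $W^{8,1}$ norm of the bracket is then at most a constant times
\[
\eta^3S^{-1+2\delta}\big(R_1^{-1}+R_1^\ell R_2^{-1}+R_1^\ell R_2^\ell R_3^{-1}\big)=3\eta^3S^{-1+2\delta-\sigma}\ls\eta^3s^{-1-\sigma/2}.
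\]
For the first term, Proposition \ref{key} bounds the $W^{8,1}$ norm of $\int e^{-is\La}\cC(V_1,V_2,V_3)\,ds$ by a constant times $\eta^3S^{-1/4}$. By Lemma \ref{disp}, the times $s\ge1$ therefore contribute at most a constant times
\[
\eta^3\int_1^t\frac{ds}{(1+t-s)\,s^{1+\sigma/2}}+\frac{\eta^3}{1+t}\sum_SS^{-1/4}\ls\frac{\eta^3}{1+t}.
\]

\subsection{Conclusion}
We have shown that \eqref{boot} implies
\[
\|U(t)\|_{W^{5,\infty}}\le C_2(\beta+\eta^2)(1+t)^{-1},
\]
with an absolute constant $C_2\ge1$. We may assume that $\|U_0\|_{W^{5,\infty}}\le C_2\beta$. Take $\eta=4C_2\beta$ with $\beta$ small. Then \eqref{boot} improves by a factor $2$, so by continuity it holds as long as the solution exists. By \eqref{H19}, the solution is global. Theorem \ref{thmEP} follows from \eqref{boot}, \eqref{H19} and \eqref{H8}.\qed

\section{Proof of Theorem \ref{thmcomp}}\label{sec6}

By \eqref{data}, the data $(\rho_0^\ep-1,\cP^\perp u_0^\ep,\na\varphi_0^\ep)^L$ satisfy the assumption of Theorem \ref{thmEP} with $\beta\approx\vt/C$. The corresponding solution $U$ obeys \eqref{boot}, \eqref{L4} and \eqref{H8} for all times, with $\eta\approx\vt/C$. We take $C$ so large that $\delta\le\vt/4$. In this section, the implied constants do not depend on $C$.

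Let $T=2\ep^{-(1-\vt)}$. Since $1+T\le3\ep^{-(1-\vt)}$ and $\vt\le1$, we have
\begin{equation}\label{time}
\ep(1+t)^{1+\vt}\le9\qquad\text{for }0\le t\le T.
\end{equation}

\subsection{The approximate solution}
Let $H=e^{\ep t\Delta}$ and $V=HU$. We define $U^a=V+\Gamma$, where $\Gamma=\Gamma_1+\Gamma_2$ and
\[
\Gamma_1=Q\big(HB(U,U)-B(V,V)\big),\qquad\Gamma_2=-\tfrac i2\ep\La^{-1}\Delta\bar V.
\]
All these fields are curl-free.

\begin{lem}\label{app}
For $0\le t\le T$,
\begin{gather*}
\|\Gamma\|_{H^7}\ls\ep\eta(1+t)^\delta,\qquad\|U^a\|_{H^7}\ls\eta,\qquad\|U^a\|_{W^{5,\infty}}\ls\eta(1+t)^{-1},\\
\|\cR_\ep(U^a)\|_{H^3}\ls\ep\eta(1+t)^{\delta-1}.
\end{gather*}
\end{lem}
\begin{proof}
The operator $H$ is a contraction on every $W^{k,p}$, and $\|(H-1)F\|_{W^{k,p}}\le\ep t\|\Delta F\|_{W^{k,p}}$. We write
\[
HB(F,G)-B(HF,HG)=(H-1)B(F,G)+B((1-H)F,G)+B(HF,(1-H)G).
\]
By \eqref{Best}, this gives
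\begin{equation}\label{heat}
\|HB(F,G)-B(HF,HG)\|_{H^k}\ls\ep t\|F\|_{W^{k+5,4}}\|G\|_{W^{k+5,4}}.
\end{equation}
Hence $\|\Gamma_1\|_{H^7}\ls\ep\eta^2(1+t)^\delta$ by \eqref{L4}, while $\|\Gamma_2\|_{H^7}\ls\ep\eta$ by \eqref{H8}. By \eqref{time}, it follows that $\|\Gamma\|_{H^7}\ls\eta/(1+t)$. This proves the first three estimates.

Let $\cD=\p_t-i\La-\ep\Delta$ and $N_U=N(U,U)$. We have $\cD H=H(\p_t-i\La)$, and in particular $(\p_t-i\La)V=HN_U+\ep\Delta V$. Using \eqref{nf} for both $U$ and $V$, we find
\begin{align*}
\cD V&=HN_U,\\
\cD\Gamma_1&=N(V,V)-HN_U+2Q\big(HB(U,N_U)-B(V,HN_U)\big)+\ep Q\big(\Delta B(V,V)-2B(V,\Delta V)\big),\\
\cD\Gamma_2&=-\ep\Delta\bar V-\tfrac i2\ep\La^{-1}\Delta H\overline{N_U}.
\end{align*}
Since $\cR_\ep(U^a)=\cD U^a+\ep\Delta\overline{U^a}-N(U^a,U^a)$, adding these lines gives
\begin{align*}
\cR_\ep(U^a)={}&2Q\big(HB(U,N_U)-B(HU,HN_U)\big)+\ep Q\big(\Delta B(V,V)-2B(V,\Delta V)\big)\\
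&-\tfrac i2\ep\La^{-1}\Delta H\overline{N_U}+\ep\Delta\bar\Gamma-N(\Gamma,V+U^a).
\end{align*}
By \eqref{heat}, \eqref{Best} and \eqref{Nest},
\[
\|\cR_\ep(U^a)\|_{H^3}\ls\ep t\|U\|_{W^{8,4}}\|N_U\|_{W^{8,4}}+\ep\|U\|_{W^{8,4}}^2+\ep\|\Gamma\|_{H^5}+\|\Gamma\|_{H^4}\|V+U^a\|_{W^{5,\infty}}.
\]
Each term is $O(\ep\eta(1+t)^{\delta-1})$, by \eqref{L4} and the bounds already proved.
\end{proof}

\subsection{Estimate of the remainder}
Let $(n^\ep,u^\ep,E^\ep)$ be the local $H^3$ solution of \eqref{NSP}. Define $\tn$ and $y$ as in Lemma \ref{energy}, with $k=3$ and $F=U^a$. At $t=0$ the difference between the two flows consists of three parts: $\cP u_0^\ep$, the high frequency part of the data, and $\Gamma(0)$. Since $\|g^h\|_{H^3}\ls\ep\|g\|_{H^5}$, we have $y(0)\ls\vt\ep$.

Let $c>0$ be a small absolute constant, to be chosen below. Suppose that, on an interval $[0,T']$ with $T'\le T$, the solution exists and
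\begin{equation}\label{boot2}
y(t)\le c\,\ep(1+t)^{\vt/2}.
\end{equation}
By \eqref{time}, $y\le9c$ and $\int_0^{T'}y\,dt\le9c$. Thus $\|n^\ep\|_{H^3}\ls c+\eta$, and Lemma \ref{energy} applies if $c$ and $\eta$ are small. Writing $n^\ep=n_{U^a}+\tn$, we get from Lemma \ref{app} and \eqref{time}
\[
\ep\|n^\ep\Delta u_{U^a}\|_{H^3}\ls\ep\big(\|U^a\|_{W^{4,\infty}}+y\big)\|U^a\|_{H^5}\ls\frac{\ep\eta+\eta y}{1+t}.
\]
Consequently there is an absolute constant $K$ such that
\[
y'\le K\Big(\frac\eta{1+t}+y\Big)y+K\ep\eta(1+t)^{\vt/4-1},\qquad y(0)\le K\vt\ep.
\]
We fix $c$ so that $9Kc\le\log2$, and we take $C$ so large that $K\eta\le\vt/4$. Gr\"onwall's inequality gives
\[
y(t)\le2(1+t)^{\vt/4}\Big(K\vt\ep+\frac{4K\ep\eta}\vt(1+t)^{\vt/4}\Big)\le2K\Big(\vt+\frac{4\eta}\vt\Big)\ep(1+t)^{\vt/2}.
\]
Recall that $\eta/\vt\ls1/C$. For $\vt_0$ small and $C$ large, the right-hand side is therefore at most $\frac c2\ep(1+t)^{\vt/2}$, and \eqref{boot2} holds strictly at $t=0$. By continuity and the continuation criterion, the solution exists and satisfies \eqref{boot2} on all of $[0,T]$.

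Finally, $c$ and $\eta$ being small, \eqref{boot2} and the bound on $\Gamma$ give the estimate of Theorem \ref{thmcomp}. Since $T>\ep^{-(1-\vt)}$, Theorem \ref{main} follows.\qed

\begin{thebibliography}{99}
\bibitem{Guo} Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$, \emph{Comm. Math. Phys.} 195 (1998), 249--265.
\bibitem{HN} N. Hayashi and P. I. Naumkin, The initial value problem for the cubic nonlinear Klein-Gordon equation, \emph{Z. Angew. Math. Phys.} 59 (2008), 1002--1028.
\bibitem{HZ} D. Hoff and K. Zumbrun, Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow, \emph{Indiana Univ. Math. J.} 44 (1995), 603--676.
\bibitem{HY} F. Hou and H. Yin, Long time solutions of quasilinear Klein-Gordon equations with small weakly decaying initial data, arXiv:2302.10384.
\bibitem{IP} A. D. Ionescu and B. Pausader, The Euler-Poisson system in 2D: global stability of the constant equilibrium solution, \emph{Int. Math. Res. Not.} (2013), 761--826; arXiv:1110.0798.
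\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, \emph{Comm. Pure Appl. Math.} 38 (1985), 631--641.
\bibitem{LW} D. Li and Y. Wu, The Cauchy problem for the two dimensional Euler-Poisson system, \emph{J. Eur. Math. Soc.} 16 (2014), 2211--2266; arXiv:1109.5980.
\bibitem{LMZ} H.-L. Li, A. Matsumura and G. Zhang, Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R^3$, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 681--713.
\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980), 67--104.
\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Global existence and asymptotic behavior of solutions for the Klein-Gordon equations with quadratic nonlinearity in two space dimensions, \emph{Math. Z.} 222 (1996), 341--362.
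\bibitem{RS} F. Rousset and C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, arXiv:1911.08978.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.
\bibitem{Stein} E. M. Stein, Note on singular integrals, \emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.
\bibitem{Sun} C. Sun, Long-term regularity of two dimensional Navier-Stokes-Poisson equations, arXiv preprint, November 2020.
\bibitem{Wang} Y. Wang, Decay of the Navier-Stokes-Poisson equations, \emph{J. Differential Equations} 253 (2012), 273--297.
\end{thebibliography}
\end{document}
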